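\documentclass{elsart}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}
\title{Matching heavy-quark fields in QCD and HQET
in an arbitrary covariant gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $N$-loop term ($N\ge2$) of the QCD/HQET matching
coefficient for the heavy-quark field has degree at most $N-2$ in the
gauge parameter. This completes the four-loop coefficient, which was known
only as a truncated expansion around the Feynman gauge, and establishes its
Landau-gauge value. The gauge-dependent terms with the largest number of
quark loops are obtained to all orders, and explicitly up to five loops.
We also show that the published relation between the two fields misses two
operators at order $1/m$, and calculate their one-loop coefficients.
\end{abstract}
\end{frontmatter}

A heavy quark $Q$ whose momentum stays close to $mv$ ($m$ is the on-shell
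mass, $v^2=1$) is described by HQET. The effects of the scale $m$ are then
contained in the coefficients which express QCD operators via HQET ones.
The simplest such operator is the field $Q$ itself. Its matching
coefficient $z$ converts the static propagator, which can be simulated on a
lattice in the Landau gauge, into the QCD propagator.

Grozin~\cite{G:10} obtained $z$ at three loops and in the large-$\beta_0$
limit, and proved that it is gauge invariant in QED. The four-loop term was
derived in~\cite{GMSSS:20} from the on-shell renormalization constant
$Z_Q^{\text{os}}$~\cite{LMSSS:13,MSSS:18,L:20}. However,
$Z_Q^{\text{os}}$ was calculated only up to $\xi^2$, where $\xi=0$ is the
Feynman gauge and $\xi=1$ is the Landau one. The terms $\xi^3$, $\xi^4$,
$\xi^5$ were not evaluated~\cite{MSSS:18}, and it was left open
in~\cite{MSSS:18,GMSSS:20} whether they are present. They would not be
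suppressed in the Landau gauge. Here we answer this question at any number
of loops. The same method gives new analytical terms of $z$ at four loops
and beyond.

We use $d=4-2\varepsilon$, $D_\mu=\partial_\mu-igA_\mu$, and the
gauge-fixing term $-(\partial\cdot A^a)^2/(2a)$, so that $\xi=1-a$. There
are $n_l$ massless flavours. Closed $Q$ loops are marked by $n_h=1$, and
$n_f=n_l+n_h$. The most general relation between $Q$ and the HQET field
$Q_v$ is
\begin{equation}
\begin{split}
Q(x) = e^{-imv\cdot x} z^{1/2} \biggl[ 1
&+ \frac{i\gamma_\bot\cdot D}{2m}
+ \frac{g}{2m}\left(b_\bot\,\gamma_\bot\cdot A + b_\|\,v\cdot A\right)\\
&+ \mathcal{O}\left(\frac{1}{m^2}\right)\biggr] Q_v(x)\,,
\end{split}
\label{field}
\end{equation}
where $\gamma_\bot^\mu=\gamma^\mu-v^\mu\rlap/v$. Indeed, an operator of
dimension $5/2$ is $\partial_\mu Q_v$ or $A_\mu Q_v$ contracted with
$\gamma_\bot^\mu$ or $v^\mu$, and $v\cdot D\,Q_v$ vanishes by the equation
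of motion. The matrix element between a quark and the vacuum fixes the
derivative term and gives~\cite{G:10}
\begin{equation}
z(\mu) = Z_Q^{\text{os}}(g_0^{(n_f)},a_0^{(n_f)})\,
\frac{\tilde{Z}_Q(\alpha_s^{(n_l)}(\mu),a^{(n_l)}(\mu))}%
{Z_Q(\alpha_s^{(n_f)}(\mu),a^{(n_f)}(\mu))}\,,
\label{z}
\end{equation}
where $Z_Q$ and $\tilde{Z}_Q$ are the $\overline{\text{MS}}$
renormalization constants of $Q$ and $Q_v$.

The terms with $b_\bot$ and $b_\|$ are absent in~\cite{G:10,GMSSS:20}.
Reparametrization invariance~\cite{LM:92} does not constrain them at this
order. Gauge invariance does not exclude them either, because $Q$ is not a
gauge-invariant operator. We find (Appendix~C)
\begin{equation}
\begin{split}
b_\bot(\mu) &= \frac{C_A}{2}(L+2)\frac{\alpha_s}{4\pi}
+\mathcal{O}(\alpha_s^2)\,,\\
b_\|(\mu) &= -\frac{C_A}{2}(3L-2)\frac{\alpha_s}{4\pi}
+\mathcal{O}(\alpha_s^2)
\end{split}
\label{b}
\end{equation}
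for any $a$, where $L=2\log(\mu/m)$. These terms affect the reconstruction
of the propagator. For example,
$g\,v\cdot A\,Q_v=-iv\cdot\partial\,Q_v$, so the static propagator
$\tilde{S}$ acquires the correction
$-i(b_\|/m)\,v\cdot\partial\tilde{S}$ at non-zero separations.

Our main result is the following bound, proved in Appendix~A.
\emph{Consider an $N$-loop term with $N_q$ closed quark loops (that is, of
degree $N_q$ in $n_l$, $n_h$) in $Z_Q^{\text{os}}$ at any $d$, or in
$z(\mu)$. It can contain the power $n\ge1$ of the gauge parameter only if}
\begin{equation}
n \le
\begin{cases}
N-N_q-2 & \text{for terms without $n_h$,}\\
N-N_q-1 & \text{for terms with $n_h$.}
\end{cases}
\label{bound}
\end{equation}
\emph{In particular, $n\le N-2$.}
For $z(\mu)$ this holds in both $n_l$- and $n_f$-flavour variables. The
bound explains why $Z_Q^{\text{os}}$ is gauge invariant at two
loops~\cite{BGS:91} and linear in $a_0$ at three~\cite{MR:00}.

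At four loops we also prove that the degrees of the 23 colour structures do
not exceed
\begin{equation}
\begin{array}{ll}
2: & C_F C_A^3\,,\quad d_{FA}\,,\quad C_F C_A^2 T_F n_h\,;\\
1: & C_F^2 C_A^2\,,\quad C_F C_A^2 T_F n_l\,,\quad C_F^2 C_A T_F n_h\,,\\
   & C_F C_A T_F^2 n_h n_l\,,\quad C_F C_A T_F^2 n_h^2\,;\\
0: & \text{the other 15 structures}
\end{array}
\label{table}
\end{equation}
($d_{FA}=d_F^{abcd}d_A^{abcd}/N_c$). The allowed $\xi$ and $\xi^2$ terms are
exactly those found to be non-zero in~\cite{MSSS:18}. Thus~(\ref{table}) is
sharp, and all the terms omitted there vanish.

Now we turn to the limit of a large number of flavours.
By~(\ref{bound}), a gauge-dependent $N$-loop term has at most $N-2$ quark
loops. The terms with exactly $N-2$ loops are linear in $a$ and contain
$n_h$. We denote their sum by $\Delta z$. Let
$h=\alpha_s^{(n_l)}(\mu)/(4\pi)$, $a=a^{(n_l)}(\mu)$ and
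$t_{l,h}=\frac43T_Fn_{l,h}h$. Then, as a power series in $t_l$ and $t_h$
(Appendix~B),
\begin{equation}
\begin{split}
&\Delta z(\mu) = \frac{3}{2} C_F C_A a h^2 \Biggl\{
\frac{1}{1-t_hL}\,r\!\left(\frac{t_l+t_h}{1-t_hL}\right) - r(t_l)\\
&{} - \int_{-\infty}^{\infty}\!d\tau\left(\tau+\frac{13}{6}\right)
\left[\frac{1}{1-t_l\tau-t_hP}
-\frac{1}{1-t_l\tau-t_h(\tau+L)\theta(\tau)}\right]\Biggr\}\,,
\end{split}
\label{all}
\end{equation}
where
\begin{equation}
P = 6\int_0^1 dx\,x(1-x)\log\left[1+x(1-x)e^{\tau+L+5/3}\right]
\label{P}
\end{equation}
and $r(t)=\sum_{n\ge0}r_nt^n$. The number $r_n$ is the coefficient of
$\varepsilon^{n+2}$ in
\begin{equation}
R_n(\varepsilon) = \frac{F_1(\varepsilon)}{(n+1)(n+2)}
- \frac{F_0(\varepsilon)}{n+1}\,,
\label{Rn}
\end{equation}
with
\begin{equation}
\begin{split}
&F_0 = \frac{(1-\frac23\varepsilon)^2(1-2\varepsilon)}%
{(1-\frac12\varepsilon)(1-\varepsilon)^2H(-\varepsilon)}\,,\qquad
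F_1 = \frac{(1-\frac23\varepsilon)^3(1-2\varepsilon)^2}%
{(1-\varepsilon)^3H(-\varepsilon)}\,,\\
&H(s) = \frac{\Gamma^3(1+s)\Gamma(1-s)}{\Gamma(1+2s)}
= 1+2\zeta_3s^3-3\zeta_4s^4+6\zeta_5s^5+\cdots
\end{split}
\label{F}
\end{equation}

Expanding~(\ref{all}), we obtain
\begin{equation}
\Delta z = C_F C_A a h^2 \sum_{q\ge1,\,j\ge0}
c_{qj}\,(T_Fn_hh)^q\,(T_Fn_lh)^j\,.
\label{series}
\end{equation}
The three-loop coefficient is
\begin{equation*}
c_{10} = \frac{L^3}{3}-\frac{13}{6}L^2+\frac{121}{18}L
+\frac{8}{3}\zeta_3-\frac{2387}{216}\,.
\end{equation*}
The four- and five-loop ones at $\mu=m$ are
\begin{equation}
\begin{split}
c_{11} ={}& \frac{14}{45}\pi^4+\frac{632}{27}\zeta_3-\frac{59605}{729}\,,\\
c_{20} ={}& -\frac{\pi^4}{5}-\frac{620}{27}\zeta_3+\frac{29699}{1458}\,,\\
c_{12} ={}& \frac{1856}{5}\zeta_5+\frac{1054}{675}\pi^4
+\frac{30652}{135}\zeta_3-\frac{2642047}{2916}\,,\\
c_{21} ={}& -\frac{1344}{5}\zeta_5-\frac{38}{25}\pi^4
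+\frac{892}{135}\zeta_3+\frac{528593}{2916}\,,\\
c_{30} ={}& \frac{192}{5}\zeta_5-\frac{334}{1575}\pi^4
-\frac{30944636}{297675}\zeta_3-\frac{1944929647}{96446700}\,.
\end{split}
\label{c}
\end{equation}
At $\mu=m$ they are the same in $n_l$- and $n_f$-flavour variables.

The logarithms in $c_{10}$ agree with~\cite{G:10}, and the constant agrees
with Eq.~(7) of~\cite{GMSSS:20}.%
\footnote{The arXiv text of~\cite{G:10} has $-2461/108$ instead of
$-2387/216$. We confirm the value in~\cite{GMSSS:20}.
The Landau gauge is not affected.}
The two four-loop coefficients were known only numerically. In the
normalization $\xi(\alpha_s/\pi)^4$ we get $-c_{11}/256=0.091096$ and
$-c_{20}/256=0.104355$, to be compared with $0.0910988$ and $0.10436$
in~\cite{GMSSS:20}. The differences, below $10^{-5}$, are compatible with
the five-digit numerical input taken there from~\cite{MSSS:18}. The
five-loop coefficients $c_{12}=-96.11$, $c_{21}=-237.57$ and
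$c_{30}=-125.96$ are, to our knowledge, new.

Numerically, the coefficient of $(\alpha_s^{(n_f)}(m)/\pi)^4$ in $z(m)$
for $N_c=3$ was found in~\cite{GMSSS:20} to be
\begin{equation}
\begin{split}
&-5137.52+15.67\,\xi-1.07\,\xi^2+(1030.82-0.71\,\xi)\,n_l\\
&\quad{}-60.30\,n_l^2+1.00\,n_l^3
\end{split}
\label{num}
\end{equation}
up to unknown $\mathcal{O}(\xi^3)$ terms ($\xi=\xi^{(n_f)}(m)$).
By~(\ref{bound}) there are no such terms. Hence~(\ref{num}) holds, within
its numerical accuracy, in every covariant gauge. In particular, the value
$-1903$ obtained in~\cite{GMSSS:20} by setting $\xi=1$ and $n_l=4$ in the
truncated series is the true Landau-gauge coefficient. At five loops it
will suffice to expand up to $\xi^3$.

In QED the functional $W$ of Appendix~A equals 1, and we recover the gauge
invariance of $Z_\psi^{\text{os}}$~\cite{LK:56,MR:00}. The
vertex~(\ref{DL}) is absent, so $b_\bot=b_\|=0$ to all orders. The QED
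relation of~\cite{G:10} therefore needs no correction.

To summarize, the all-orders bound~(\ref{bound}) completes the four-loop
matching coefficient in all covariant gauges. Its gauge-dependent terms
with the most quark loops are given at every order by~(\ref{all}). The
relation between the fields at order $\alpha_s/m$ is given
by~(\ref{field}) and~(\ref{b}). We have not calculated the other five-loop
colour structures, nor analytical forms of the other four-loop constants
which are known numerically.

\section*{Appendix A. Gauge dependence of $Z_Q^{\text{os}}$ and $z$ in QCD.}

We work in Euclidean perturbation theory with dimensional regularization.
A covariant gauge is the average of the gauges
$\partial\cdot A^a=\lambda^a$ over a Gaussian field with
$\langle\lambda^a(x)\lambda^b(x')\rangle=a_0\delta^{ab}\delta(x-x')$%
~\cite{tH:71}. For a transverse field $A$, let
$U=\exp(ig_0\omega^at^a)$ be the gauge transformation for which
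$\partial\cdot A^U=\lambda$. Iterating this equation gives $\log U$ as a
unique series of nested commutators of $g_0A$ and $g_0\lambda$, joined by
massless propagators $1/\partial^2$. Every term contains $\lambda$.

At fixed $\lambda$, the Faddeev--Popov measure picks one point on each
gauge orbit. The value of any functional at this point is a function of the
orbit, and may be averaged in the Landau gauge. Therefore
\begin{equation}
\langle Q_0(x)\bar{Q}_0(0)\rangle_{a_0} =
\bigl\langle\langle U(x)Q_0(x)\bar{Q}_0(0)U^\dagger(0)
\rangle_\lambda\bigr\rangle_{\text{Landau}}\,,
\label{LK}
\end{equation}
and similarly for a static field. This is a form of the non-abelian
Landau--Khalatnikov--Fradkin transformation~\cite{LK:56,DM:18}; see
also~\cite{BLS:95} for the related Nielsen identities. We shall apply it at
the mass shell.

At generic $\varepsilon$, the expansion of a diagram near the mass shell
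consists of terms $(m^2-p^2)^{i-2j\varepsilon}$ with integer $i$ and
$j\ge0$. The part with $j=0$ is given by the Taylor expansion of the
integrand~\cite{S:02}. By definition, $Z_Q^{\text{os}}$ is the residue of
this part of the propagator. It can thus be extracted from either side
of~(\ref{LK}).

On the right-hand side, a diagram contributes to the pole only if cutting
one $Q$ line separates $x$ from $0$. In such a diagram no $\lambda$
contraction joins $U(x)$ to $U^\dagger(0)$. So we may replace $U$ by
\begin{equation}
W[A] = \langle U\rangle_\lambda\,.
\end{equation}
These diagrams sum to $\Gamma(p)S_L(p)\bar\Gamma(p)$, where $S_L$ is the
Landau-gauge propagator and $\Gamma$ is the proper vertex of the operator
$WQ_0$. This vertex is a combination of $1$ and $\rlap/p$, so on the mass
shell $\Gamma u=\kappa u$. By charge conjugation $\bar\Gamma$ gives the
same factor, and
\begin{equation}
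Z_Q^{\text{os}}(g_0,a_0) = \kappa^2\,Z_Q^{\text{os}}(g_0,0)\,.
\label{kappa}
\end{equation}

The functional $W$ depends only on $g_0A$ and $a_0g_0^2$. The part of $W-1$
without $A$ is a sum of scale-free integrals, and vanishes. The part linear
in $A_\mu(k)$ has a kernel depending on the single vector $k$. It is thus
proportional to $k^\mu A_\mu(k)=0$. Hence
\begin{equation}
W = 1 + \mathcal{O}(A^2)\,.
\label{W}
\end{equation}

Next we count powers. To a term $g_0^{2N}a_0^n$ with $N_q$ quark loops we
assign the index
\begin{equation}
\delta = N-n-N_q\,,
\end{equation}
which is additive in products. After the rescaling $A\to A/g_0$, each
$\lambda$ contraction gives $a_0g_0^2$. Each of the $I$ Landau-gauge gluon
lines gives $g_0^2$, and each of the $V_3+V_4$ three- and four-gluon
vertices gives $g_0^{-2}$. Thus $\delta=I-V_3-V_4-N_q$. Let $E$ be the
number of gluon ends on $U$, $U^\dagger$ and the open quark line. A closed
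quark loop has at least two gluon ends, so $2I\ge E+3V_3+4V_4+2N_q$, and
\begin{equation}
\delta \ge \frac{E}{2}\,.
\label{count}
\end{equation}
In particular, every diagram with a gluon line has $\delta\ge1$. This
applies to $Z_Q^{\text{os}}(g_0,0)-1$ and to the mass counterterm, whose
insertions can therefore only increase $\delta$.

For $\kappa-1$ we have $E\ge2$ by~(\ref{W}), so $\delta\ge1$. Equality
requires $E=2$, no gluon or ghost vertices, and two gluon ends on each
quark loop. The diagram is then a \emph{ring}: a chain of one-loop quark
insertions with both ends on $W$. If there is no closed $Q$ loop, some
gluon must end on the open line, for otherwise the diagram is scale-free.
Then $E\ge3$, and the integer $\delta$ is at least 2. Together
with~(\ref{kappa}), this proves~(\ref{bound}) for $Z_Q^{\text{os}}$.

We must check that renormalization and decoupling preserve the bound. We
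use the variables $h=\alpha_s/(4\pi)$, with $\delta=1$, and $y=ah$, with
$\delta=0$. The renormalization and decoupling factors of $h$ do not depend
on $a$ and have at most one quark loop per loop, so they have $\delta\ge0$.

To control $y$, add a static source to either theory and consider
$x\,d\log\tilde{S}(x)/dx$. This quantity is finite and independent of the
field normalization. At large $x$ it is the same in both theories. Its
one-loop term contains $y_0$ with the non-zero coefficient
$-2C_F+\mathcal{O}(\varepsilon)$. These properties determine, order by
order, both $y_0$ in terms of $h$, $y$, and $y_0^{(n_l)}$ in terms of
$h_0^{(n_f)}$, $y_0^{(n_f)}$.

By~(\ref{count}), all terms of $\tilde{S}$ have $\delta\ge0$. Those with
$\delta=0$ come from $\langle U(x)U^\dagger(0)\rangle_\lambda$ at $A=0$,
which is the same function of $y_0$ in both theories. By induction in the
order, both relations for $y$ contain only terms with $\delta\ge0$, and
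$y^{(n_l)}=y^{(n_f)}$ at $\delta=0$. In the same way $Z_Q$ and
$\tilde{Z}_Q$ have $\delta\ge0$. Their $\delta=0$ parts coincide, because
they remove the poles of this same function. So all terms of $\log z$ have
$\delta\ge1$.

To isolate the terms without $n_h$, set $n_h=0$. There is then no
decoupling, and $\log z$ is the finite part of $\log Z_Q^{\text{os}}$
expressed via $h$ and $y$. Its gauge-dependent terms have $\delta\ge2$.
This proves~(\ref{bound}) for $z$.

It remains to prove~(\ref{table}). The $\lambda$ contractions combine the
factors $\log U$ in $W$ into clusters with independent loop integrals. By
the argument leading to~(\ref{W}), each cluster contains at least two
fields $A$, and hence at least two $f^{abc}$. Reduction of a colour factor
never lowers the number of $f$'s, if $C_A$ counts as two and $d_{FA}$ as
four. Therefore the structures without $C_A$ and $d_{FA}$ are gauge
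invariant.

A structure linear in $C_A$ needs a single cluster with exactly two $f$'s.
Each $\log U$ in it is then linear in $\lambda$, and its colour factor is
$t^ct^df^{cae}f^{ebd}A^aA^b$. The rest of the diagram must be taken with
commuting generators and no further $f$'s. By Furry's theorem this excludes
quark loops with three gluons, and up to four loops two cases remain. If
$A^a$ is joined to the open line, directly or via self-energy insertions,
we get $f^{cae}t^ct^a=0$, and similarly for $A^b$. Otherwise $A^a$ and
$A^b$ belong to a vacuum subdiagram, which vanishes unless it has a $Q$
loop. Hence $C_F^3C_A$ and $C_F^2C_AT_Fn_l$ are gauge invariant.

The $a_0^2$ terms at $N=4$ have $\delta=2-N_q$, so $E\le4-2N_q$. Two
clusters would use up four gluon ends, and the diagram would be scale-free.
The same is true if one gluon line is closed on $W$ and another on the open
line. All other diagrams stay connected when the open line is removed.
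Their colour factors are maximally non-abelian~\cite{Ga:83}, namely
$C_FC_A^3$, $d_{FA}$ and $C_FC_A^2T_Fn_h$. Finally, $C_FC_AT_F^2n_l^2$ is
gauge invariant by~(\ref{bound}). This proves~(\ref{table}) for
$Z_Q^{\text{os}}$. The four-loop $z$ differs from it by products of
lower-order terms, which are known analytically and conform
to~(\ref{table})~\cite{GMSSS:20}.

\section*{Appendix B. Gauge dependence at a large number of flavours.}

We need the terms of $\log z$ which are linear in $y$ and have $\delta=1$.
They coincide with those of $z$. In $\kappa$ they are given by rings. To
first order in $\lambda$ we have $\omega=M^{-1}\lambda$, where
$M=\partial\cdot D$ is symmetric for transverse $A$. The colour-singlet
part of $W-1$ at order $a_0$ is therefore
\begin{equation*}
-\frac{a_0g_0^2}{2}\,\frac{C_F}{N_c^2-1}\,(M^{-2})^{aa}(x,x)\,.
\end{equation*}
We expand it to second order in $A$, and contract the two fields with the
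chain propagator $(\delta_{\mu\nu}-k_\mu k_\nu/k^2)\Delta(k)$:
\begin{equation*}
2\log\kappa = -a_0g_0^4C_FC_A
\int\frac{d^dk\,d^dp}{(2\pi)^{2d}}\,\Delta(k)
\left[\frac{2p_\bot^2}{(p^2)^3(p+k)^2}
+\frac{p_\bot^2}{(p^2)^2((p+k)^2)^2}\right].
\end{equation*}
Here $p_\bot$ is the part of $p$ orthogonal to $k$. With the measure
$d^dp/\pi^{d/2}$, the factor $p_\bot^2$ turns a massless one-loop integral
into $(d-1)/2$ times the same integral in $d+2$ dimensions. This gives
\begin{equation}
\begin{split}
2\log\kappa ={}& C_FC_A\frac{a_0g_0^2}{(4\pi)^{d/2}}\,
\frac{3-2\varepsilon}{2\varepsilon}\,
\frac{\Gamma(1+\varepsilon)\Gamma^2(1-\varepsilon)}{\Gamma(1-2\varepsilon)}\\
&{}\times\int\frac{d^dk}{(2\pi)^d}\,
\frac{g_0^2\Delta(k)}{(k^2)^{1+\varepsilon}}\,.
\end{split}
\label{ring}
\end{equation}

Both $\log Z_Q$ and $\log\tilde{Z}_Q$ contain $-C_Fy/\varepsilon$, so we
also need the decoupling of $y$ at $a\to0$. In the Landau gauge the
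ghost--gluon vertex at zero incoming ghost momentum has no
corrections~\cite{T:71}. Hence the product of $g_0^2$, the gluon propagator
and the squared ghost propagator is the same in both theories at low
momenta. The gauge parameter is rescaled like the gluon propagator. The
same expansion of $M^{-1}$ shows that hard loops multiply the ghost
propagator by $1+\sigma$, and so
\begin{equation}
y_0^{(n_l)} = y_0^{(n_f)}(1+2\sigma)\,,\qquad
\sigma = C_A\frac{d-1}{d}\int\frac{d^dk}{(2\pi)^d}\,
\frac{g_0^2\Delta(k)}{k^2}\,.
\label{dec}
\end{equation}
This adds $-2C_Fy\sigma/\varepsilon$ to $\log z$.

We define $h_{\text{eff}}$ and $X$ by
\begin{equation*}
\begin{split}
&g_0^2k^2\Delta(k) = (4\pi)^{d/2}\mu^{2\varepsilon}
e^{\gamma_E\varepsilon}h_{\text{eff}}\,,\\
&X = 6e^{\gamma_E\varepsilon}
\frac{\Gamma(1+\varepsilon)\Gamma^2(2-\varepsilon)}{\Gamma(4-2\varepsilon)}
\left(\frac{\mu^2}{k^2}\right)^{\varepsilon}.
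\end{split}
\end{equation*}
Then~(\ref{ring}) and~(\ref{dec}) produce the functions $F_1$ and $F_0$
of~(\ref{F}):
\begin{equation}
\begin{split}
&\Delta z = \frac{3}{2}C_FC_Ay
\left[J+B(h^{(n_f)},n_f)-B(h^{(n_l)},n_l)\right],\\
&J = \frac{1}{\varepsilon}\int_0^\infty\frac{dk^2}{k^2}\,
h_{\text{eff}}\,(F_1X^2-F_0X)\,.
\end{split}
\label{J}
\end{equation}
The series $B$ collects the $\overline{\text{MS}}$ counterterms, and
contains only poles in $\varepsilon$. It is the same function in both
theories, because at $n_h=0$ we have $J=0$ and $\Delta z$ must be finite.

In a theory with $n$ massless flavours
$h_{\text{eff}}=h/[1-t(1-X)/\varepsilon]$, where $t=\frac43T_Fnh$. The
region $X<1$ contributes
\begin{equation}
R(h,n) = \frac{h}{\varepsilon^2}\int_0^1
\frac{(F_1X-F_0)\,dX}{1-t(1-X)/\varepsilon}
= h\sum_{j\ge0}\frac{R_j(\varepsilon)}{\varepsilon^{j+2}}\,t^j
\label{R}
\end{equation}
to $J$. The region $X>1$ contributes $-R$, since the whole integral is
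scale-free. From the true $h_{\text{eff}}$ we subtract the massless
$n_f$-flavour one at $X<1$ and the $n_l$-flavour one at $X>1$. Then
\begin{equation*}
J = J'+R(h^{(n_f)},n_f)-R(h^{(n_l)},n_l)\,,
\end{equation*}
where the integrand of $J'$ decreases as a power at both ends.

We may set $\varepsilon=0$ in $J'$. With $\tau=\log(k^2/\mu^2)-5/3$,
\begin{equation*}
\frac{F_1X^2-F_0X}{\varepsilon}\to-\tau-\frac{13}{6}\,,\quad
h_{\text{eff}}\to\frac{h}{1-t_l\tau-t_hP}\,,\quad
h^{(n_f)}\to\frac{h}{1-t_hL}\,.
\end{equation*}
This gives the integral in~(\ref{all}).

Finiteness of $\Delta z$ forces $B$ to be minus the pole part of $R$. To
see this, write the sum of $B$ and this pole part as
$h\sum_je_j(\varepsilon)t^j$. We have
$h^{(n_f)}-h^{(n_l)}=ht_h(L+\mathcal{O}(\varepsilon))+\cdots$, so a
non-zero $e_0$ would leave a pole proportional to $L$, which $e_1$ cannot
cancel. If the first non-zero $e_j$ had $j\ge1$, it would leave a pole
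proportional to $n_f^j-n_l^j$. So only the finite part $h\,r(t)$ of $R$
survives, and we arrive at~(\ref{all}).

As a check, the simple poles of $R$ determine the corresponding terms of
$d\log\tilde{Z}_Q/d\log\mu$:
\begin{equation*}
C_FC_Aah^2\left[4-\frac{17}{2}T_Fn_lh
+\left(\frac{32}{3}\zeta_3-\frac{2152}{243}\right)(T_Fn_lh)^2
+\cdots\right].
\end{equation*}
They agree with Eqs.~(19) and~(20) of~\cite{MSSS:18}.

At $L=0$ the expansion of~(\ref{all}) gives
\begin{equation}
c_{qj} = \frac{3}{2}\left(\frac{4}{3}\right)^{q+j}\binom{q+j}{q}
\left(r_{q+j}-M_{q,j+1}-\frac{13}{6}M_{qj}\right),
\label{cqj}
\end{equation}
where $M_{qj}=\int d\tau\,\tau^j[P^q-\tau^q\theta(\tau)]$.
From~(\ref{Rn}),
\begin{equation*}
\begin{split}
&r_0=\frac{59}{36}\,,\qquad
r_1=\frac{827}{1296}-\frac{2}{3}\zeta_3\,,\qquad
r_2=\frac{653}{1296}+\frac{\zeta_3}{18}-\frac{3}{4}\zeta_4\,,\\
&r_3=\frac{1513}{3456}+\frac{223}{360}\zeta_3+\frac{7}{40}\zeta_4
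-\frac{6}{5}\zeta_5\,.
\end{split}
\end{equation*}
The moments are generated by the Mellin transforms $\Psi_q$:
\begin{equation*}
\sum_jM_{qj}\frac{(-s)^j}{j!}=e^{5s/3}\Psi_q(s)-\frac{q!}{s^{q+1}}\,,\quad
\Psi_q=\int_0^\infty\frac{dk^2}{k^2}\left(\frac{m^2}{k^2}\right)^sP^q\,.
\end{equation*}

We put $k^2=4m^2\sinh^2\chi$ and $w=1/\sinh^2\chi$. Then
$P=w-\frac53+(2-w)\chi\coth\chi$ and $dk^2/k^2=2\coth\chi\,d\chi$. Let
\begin{equation*}
K_{ij}=\int_0^\infty d\chi\,\chi^iw^j(2\sinh\chi)^{-2s}\,,
\end{equation*}
continued analytically in $s$, and $\nu=2(j+s)$. Integration by parts shows
that the same integral with an extra $\coth\chi$ equals $iK_{i-1,j}/\nu$,
and that
\begin{equation*}
\nu(\nu+1)K_{i,j+1}=i(i-1)K_{i-2,j}-\nu^2K_{ij}\,.
\end{equation*}
Thus every $\Psi_q$ reduces to the $K_{i0}$ with odd $i$. In the variable
$e^{-2\chi}$ these are derivatives of Euler's beta function:
\begin{equation*}
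K_{10}=\frac{H(s)}{4s^2}\,,\qquad
K_{30}=\frac{3}{8s^4}+\frac{3}{4}\zeta_5s+\mathcal{O}(s^2)\,.
\end{equation*}
With $p_n=1/(n+2s)$ we find
\begin{equation*}
\begin{split}
\Psi_1={}&\frac{3(1+s)H(s)}{s^2(1+2s)(3+2s)}\,,\qquad
\Psi_2=\frac{2(1-s)(6+13s+4s^2)H(s)}{s^3(1+2s)(2+s)(3+s)}\,,\\
\frac{\Psi_3}{2}={}&8K_{30}+\left(\frac{50}{3}-\frac{20}{s}\right)K_{10}
+\left(8-\frac{123p_3-81p_5-135p_7-35p_9}{16}\right)K_{31}\\
&{}+\biggl(\frac{50}{3}-\frac{576}{35}p_2+\frac{369}{8}p_3
-\frac{48}{5}p_4-\frac{135}{4}p_5\\
&\qquad{}-\frac{2331}{40}p_7-\frac{3229}{210}p_9\biggr)K_{11}\,.
\end{split}
\end{equation*}
The poles at $s=0$ cancel in the generating function, as they must, and
\begin{equation*}
\begin{split}
&M_{10}=\frac{31}{18}\,,\qquad
M_{11}=\frac{197}{81}-2\zeta_3\,,\qquad
M_{12}=\frac{1141}{108}-6\zeta_4\,,\\
&M_{13}=\frac{15185}{243}-\frac{62}{3}\zeta_3-36\zeta_5\,,\\
&M_{20}=4\zeta_3-\frac{359}{162}\,,\qquad
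M_{21}=6\zeta_4-\frac{7}{3}\,,\qquad
M_{22}=24\zeta_5-\frac{11179}{972}\,,\\
&M_{30}=\frac{388}{105}\zeta_3+\frac{91631}{34020}\,,\\
&M_{31}=-12\zeta_5+\frac{194}{35}\zeta_4+\frac{722698}{33075}\zeta_3
+\frac{733094}{2679075}\,.
\end{split}
\end{equation*}
Substitution into~(\ref{cqj}) gives~(\ref{c}). For $L\ne0$, the shift
$\tau\to\tau-L$ in~(\ref{all}) adds
$2(M_{10}+r_0)L+2\int_0^Ld\tau\,\tau(L-\tau-\frac{13}{6})$ to $c_{10}$.

\section*{Appendix C. Non-covariant operators at order $1/m$.}

We return to Minkowski space, and split the gluon field into a soft
external field $A$ and a hard field $\varphi$. With the background-field
gauge-fixing term $-(D\cdot\varphi)^2/(2a_0)$, hard loops generate only
covariant operators~\cite{A:81}. At $A=0$ this gauge coincides with the
ordinary one. It therefore leads to~(\ref{field}) with the same $z$ and
with $b_\bot=b_\|=0$. To first order in $A$, the ordinary gauge differs
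from it by the vertex
\begin{equation}
\Delta\mathcal{L}=\frac{g_0}{a_0}f^{abc}
(\partial\cdot\varphi^a)(A^b\cdot\varphi^c)\,.
\label{DL}
\end{equation}
This splitting of the three-gluon vertex is the one used in the pinch
technique~\cite{CP:89}.

At one loop,~(\ref{DL}) is inserted into the gluon line of the quark
self-energy. The contraction of $\partial\cdot\varphi$ is purely
longitudinal. It replaces the gluon field at one of the two quark vertices
by $\partial_\mu\omega^a$, where
$\omega^a=g_0\partial^{-2}f^{abc}A^b\cdot\varphi^c$. By the identity
$\rlap/k=(\rlap/p+\rlap/k-m)-(\rlap/p-m)$, this cancels one of the adjacent
quark propagators. If the internal one is cancelled, the loop does not
contain $m$ and has no hard part. If the external one is cancelled, $Q(x)$
is replaced by $ig_0\omega^at^aQ(x)$, or $\bar{Q}(0)$ by the conjugate
expression.

The hard part of this term is a local correction to the field. At leading
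order we set $p=mv$ and neglect the momentum of $A$. The longitudinal part
of the remaining gluon propagator gives a scale-free integral, so the
result does not depend on $a_0$. Using
$f^{abc}t^at^c=-\frac{i}{2}C_At^b$, we obtain
\begin{equation}
\delta Q=\frac{C_A}{2}\frac{g_0^2}{(4\pi)^{d/2}}\,g_0A^\nu I_\nu u\,,\quad
I_\nu=\int\frac{d^dk}{i\pi^{d/2}}\,
\frac{2p_\nu+\rlap/k\gamma_\nu}{(k^2)^2(k^2+2p\cdot k)}\,.
\end{equation}
In the numerator we may replace $\rlap/k$ by $\rlap/p\,(p\cdot k)/m^2$, and
then $p\cdot k$ by $-k^2/2$. The standard on-shell integral
\begin{equation*}
\begin{split}
&\int\frac{d^dk}{i\pi^{d/2}}\frac{1}{(-k^2-2p\cdot k)(-k^2)^n}\\
&\qquad=m^{d-2-2n}\,\frac{\Gamma(1+n-d/2)\Gamma(d-1-2n)}{\Gamma(d-1-n)}
\end{split}
\end{equation*}
then gives
\begin{equation*}
I_\nu=-\frac{\Gamma(\varepsilon)}{m^{1+2\varepsilon}}
\left[\frac{v_\nu}{1+2\varepsilon}
+\frac{\rlap/v\gamma_\nu}{2(1-2\varepsilon)}\right].
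\end{equation*}
Since $\rlap/v\gamma_\nu u=(v_\nu-\gamma_{\bot\nu})u$, the bare
coefficients are
\begin{equation}
b_{\bot0}=\frac{C_A}{2}\frac{g_0^2m^{-2\varepsilon}}{(4\pi)^{d/2}}
\frac{\Gamma(\varepsilon)}{1-2\varepsilon}\,,\qquad
b_{\|0}=-\frac{3-2\varepsilon}{1+2\varepsilon}\,b_{\bot0}\,.
\label{b0}
\end{equation}

Their poles are infrared. In HQET the $1/m$ term of the same integrand is
\begin{equation*}
\frac{1}{2m(k^2)^2}\left[\frac{\rlap/k\gamma_\nu}{v\cdot k}
-\frac{v_\nu k^2}{(v\cdot k)^2}\right].
\end{equation*}
The angular averages of $k^\mu/v\cdot k$ and $k^2/(v\cdot k)^2$ are $v^\mu$
and $2-d$. The ultraviolet pole is thus
$(3v_\nu-\gamma_{\bot\nu})/(2m\varepsilon)$, and it cancels the pole of
$I_\nu$. So the two new operators are needed even to make the right-hand
side of~(\ref{field}) finite. Minimal subtraction in~(\ref{b0})
gives~(\ref{b}).

\end{document}
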